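\documentclass[envcountsame]{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Gr}{\mathbb{G}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Ctx}{\mathcal{C}}
\newcommand{\al}{\mathfrak{a}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cyc}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title{The Monniaux Problem without Order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
The Monniaux Problem asks whether a given abstract domain contains an inductive invariant that proves a given program safe. For affine programs it is undecidable for semilinear invariants, and the known decidable domains either lack negation or bound the size of the invariant.

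We show that every affine program, even with recursive procedures, has a strongest invariant among all sets that are first-order definable in the complex field, and that this invariant is computable. We also show that the Monniaux Problem for affine programs is decidable for Boolean combinations of affine equations, and undecidable for Boolean combinations of real polynomial equations. As a consequence, for every first-order domain between the real vector space and the real field, the problem is decidable exactly when the domain cannot define an interval. A similar classification holds over the complex numbers.
\end{abstract}

\section{Introduction}

A safety proof for a program usually consists of an inductive invariant: a set of configurations that contains the initial ones, is preserved by every instruction, and avoids the bad ones. Static analysers search for such sets within a fixed abstract domain. When the search fails, one would like to know whether the domain contains no proof or the analyser has merely missed it. This question, raised by Monniaux~\cite{Mon19} and named after him by Fijalkow \emph{et al.}~\cite{FLOOPW}, is our subject.

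\begin{quote}
An \emph{affine program} over $\K\in\{\R,\C\}$ has a finite set $Q$ of locations, an initial location $q_0$, and finitely many transitions $q\xrightarrow{f}q'$, where $f:\K^d\to\K^d$ is affine with algebraic coefficients. There are no guards. Given a set $\mathit{Init}\subseteq\K^d$, an \emph{invariant} is a family $(\I_q)_{q\in Q}$ of subsets of $\K^d$ such that
\begin{enumerate}
\item $\mathit{Init}\subseteq\I_{q_0}$, and
\item $f(\I_q)\subseteq\I_{q'}$ for every transition $q\xrightarrow{f}q'$.
\end{enumerate}
Given sets $\mathit{Bad}_q\subseteq\K^d$, the invariant is \emph{separating} if $\I_q\cap\mathit{Bad}_q=\emptyset$ for all $q$. The \textbf{\emph{Monniaux Problem}} for a domain $\D$ asks whether there is a separating invariant with every $\I_q$ in $\D$.
\end{quote}

We briefly recall what is known. Karr~\cite{Karr} computed the strongest invariant of an affine program in the domain of affine subspaces. M\"uller-Olm and Seidl handled polynomial equations of bounded degree, also for recursive programs~\cite{MS04}. Hrushovski \emph{et al.}~\cite{HOPW} removed the bound on the degree for programs without recursion, and Bell and Smertnig~\cite{BS} treated finite unions of subspaces. Ait El Manssour \emph{et al.}~\cite{ANSW} extended~\cite{HOPW} to one-counter control and left general recursion open. All these domains consist of closed sets of a Noetherian topology. A strongest invariant therefore exists automatically, but one cannot even say that $x\neq0$. Domains given by a template of fixed size are decidable too, by quantifier elimination~\cite{Mon19}.

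For richer domains the known results are negative. Fijalkow \emph{et al.}~\cite{FLOOPW} proved undecidability for semilinear sets, that is, Boolean combinations of linear inequalities, and recovered decidability for closed semilinear sets and programs consisting of a single loop. Lefaucheux \emph{et al.}~\cite{LOPW} proved undecidability for Presburger invariants. Recently Monniaux~\cite{Mon26} proved it for convex polyhedra and programs with linear guards.

This leaves open whether any domain that is a full logic, closed under Boolean operations and quantification, has a decidable Monniaux Problem on all affine programs. Our main result shows that the first-order logic of the complex field does. Its definable sets are the \emph{constructible} sets, the Boolean combinations of polynomial equations.

\begin{theorem}\label{th:main}
Every affine program over $\C$ with a constructible initial set has a strongest constructible invariant, and this invariant is computable. The same holds for affine programs with recursive procedures. In particular, the Monniaux Problem for constructible sets is decidable for these programs.
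\end{theorem}

\begin{remark}
Constructible sets have infinite ascending and descending chains, so even the existence of a strongest invariant needs proof. This invariant has the same Zariski closure as the set of reachable valuations. Theorem~\ref{th:main} thus contains the main result of~\cite{HOPW} and its extension to recursion. The closure does not determine the invariant, which can prove strictly more (Example~\ref{ex:1}).
\end{remark}

Our second result concerns the semilinear sets whose description uses no inequality. We call a Boolean combination of affine subspaces \emph{linearly constructible}. Theorem~\ref{th:main} does not cover this smaller domain, because a program may have a polynomial proof of safety and no linear one.

\begin{theorem}\label{th:linear}
Over $\R$ and over $\C$, the Monniaux Problem for linearly constructible sets is decidable for affine programs.
\end{theorem}

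In both theorems the initial and bad sets may be any sets of the domain with algebraic coefficients. The coefficients of the invariant are unrestricted.

We complement these results with two undecidability theorems, stated in Section~\ref{sec:overview}. Together they settle the problem for Boolean combinations of each of the following kinds of constraint.
\begin{center}
\begin{tabular}{l|c|c}
 & over $\R$ & over $\C$\\ \hline
affine equations & decidable & decidable\\
polynomial equations & \ undecidable\ \ & \ decidable\ \\
affine or polynomial inequalities\ \ & undecidable & ---
\end{tabular}
\end{center}
Combined with known classifications of reducts, they also give a dichotomy. Below, `definable' means first-order definable with parameters, and subsets of $\C^d$ are called semialgebraic if they are so in $\R^{2d}$.

\begin{theorem}\label{th:dichotomy}
Let $\D$ be the class of definable sets of a structure on $\K\in\{\R,\C\}$. Assume that $\D$ contains all affine subspaces and consists of semialgebraic sets. If $\K=\C$, assume also that $\D$ contains, or is contained in, the class of constructible sets. Then the Monniaux Problem for $\D$ is decidable for affine programs if and only if the interval $[0,1]$ is not in $\D$.
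\end{theorem}

Thus the undecidability found in~\cite{FLOOPW} comes from the order, and not from disjunction, negation or quantification.

We close with the limits of these results. We give no complexity bounds, we prove Theorem~\ref{th:linear} only for programs without recursion, and we do not address convex domains.

\section{Preliminaries}\label{sec:prel}

\subsection{Recursive programs}

In a \emph{recursive affine program} the locations are partitioned into procedures. Each procedure $P$ has an entry $\mathit{in}_P$ and an exit $\mathit{out}_P$, and $q_0$ is the entry of the main procedure. Transitions stay within a procedure. Besides assignments there are \emph{calls} $q\xrightarrow{P,f,g}q'$, where $f:\C^d\to\C^d$ and $g:\C^{2d}\to\C^d$ are affine. From valuation $x$, such a call runs $P$ on $f(x)$. If $P$ returns $r$, execution continues at $q'$ with $g(x,r)$. This covers parameters, local and global variables, and return values.

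As usual, an invariant of a recursive program relates the valuation on entry to the current one. It is a family of sets $\I_q\subseteq\C^d\times\C^d$ such that:
\begin{enumerate}
\item $(x,x)\in\I_{q_0}$ for all $x\in\mathit{Init}$;
\item for an assignment $q\xrightarrow{f}q'$, if $(x_0,x)\in\I_q$ then $(x_0,f(x))\in\I_{q'}$;
\item for a call $q\xrightarrow{P,f,g}q'$, if $(x_0,x)\in\I_q$ then $(f(x),f(x))\in\I_{\mathit{in}_P}$, and if in addition $(f(x),r)\in\I_{\mathit{out}_P}$ then $(x_0,g(x,r))\in\I_{q'}$.
\end{enumerate}

\subsection{Constructible sets and matrix groups}

We write $\A$ for the field of algebraic numbers. In this subsection all spaces are over $\A$ and carry the Zariski topology. By effective quantifier elimination, constructible sets are effectively closed under first-order definitions, and inclusion between them is decidable. Their irreducible components are computable. Products and polynomial images of irreducible sets are irreducible.

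We use the following standard facts; see~\cite[\S7, \S11.5]{Hum} and~\cite{DJK}.

\begin{lemma}\label{lem:facts}
Let $H$ be a linear algebraic group.
\begin{enumerate}
\item If $U\subseteq H$ is constructible and dense, then $UU=H$.
\item A non-empty constructible subsemigroup of $H$ is a closed subgroup.
\item Every closed normal subgroup of $H$ is the kernel of a morphism $H\to\GL_t$.
\end{enumerate}
Moreover, for a number field $k$, every torsion subgroup of $\GL_t(k)$ is finite.
\end{lemma}

The last fact is due to Schur: the eigenvalues are roots of unity of bounded degree, so the group has bounded exponent and Burnside's theorem applies.

Let $V$ be a finite-dimensional space. For an idempotent $\eps\in\mathrm{End}(V)$, put
\[
H(\eps)=\{h \mid h=\eps h\eps\text{ and }\rk h=\rk\eps\}.
\]
This is an algebraic group with identity $\eps$, isomorphic to $\GL(\eps V)$ and open in $\eps\,\mathrm{End}(V)\,\eps$. A matrix $g$ is \emph{stable} if $\rk g^2=\rk g$. It then lies in $H(\eps_g)$, where $\eps_g$ is the projection onto its image along its kernel. We write $\cyc g$ for the closure of $\{g,g^2,\dots\}$ in $H(\eps_g)$. This is a closed subgroup, and it is computable from $g$ by the algorithm of Derksen, Jeandel and Koiran~\cite{DJK}.

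\begin{lemma}\label{lem:cyclic}
A constructible monoid $T$ of matrices that contains a stable matrix $g$ contains $\cyc g$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:facts}, $T\cap H(\eps_g)$ is a closed subgroup. \qed
\end{proof}

\section{Main results overview}\label{sec:overview}

\subsection{Undecidability in the presence of order}

The two negative results hold already when the initial set and the bad set are single points. They are proved in Section~\ref{sec:undec}.

\begin{theorem}\label{th:order}
Over $\R$ or $\C$, the Monniaux Problem is undecidable for every domain that contains all bounded semilinear subsets of $\R^3$.
\end{theorem}

This is an adaptation of the undecidability theorem of~\cite{FLOOPW}, and it uses the same encoding of words. We include it because Theorem~\ref{th:dichotomy} needs bounded invariants and arbitrary larger domains.

The next result explains why Theorem~\ref{th:main} is stated over $\C$. Over the reals, equations already convey order information, since squares are non-negative.

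\begin{theorem}\label{th:real}
Over $\R$, the Monniaux Problem is undecidable for Boolean combinations of polynomial equations.
\end{theorem}

\subsection{Decidability without order}

We derive Theorem~\ref{th:main} from a purely algebraic statement. A \emph{bilinear system} consists of a finite-dimensional $\A$-vector space $V$, a constructible set $C\subseteq V$, a finite set $\M$ of linear maps $V\to V$, and a finite set $\B$ of bilinear maps $V\times V\to V$. A \emph{solution} is a constructible set $X\supseteq C$ such that $MX\subseteq X$ for all $M\in\M$ and $\beta(X,X)\subseteq X$ for all $\beta\in\B$.

\begin{theorem}\label{th:bilinear}
Every bilinear system has a least solution, and it is computable.
\end{theorem}

The proofs of Theorems~\ref{th:main}, \ref{th:linear} and~\ref{th:bilinear} are in Section~\ref{sec:dec}. The following examples show what the domains can and cannot prove. They use a simple observation: a non-empty constructible subset of the line that is closed under $x\mapsto x+1$ is the whole line. Indeed, it is infinite, hence cofinite, and its finite complement is closed under $x\mapsto x-1$.

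\begin{example}\label{ex:1}
Start with $(x,y,z)=(0,0,0)$. At location $q_0$, repeat $x:=x+1$. Then move to $q_1$ and repeat $(y,z):=(y+1,z+x)$. Finally set $x:=0$ and move to $q_2$. The strongest constructible invariant is
\[
\I_{q_0}:\ y=z=0,\qquad \I_{q_1}:\ z=xy,\qquad \I_{q_2}:\ x=0\wedge(y\neq0\vee z=0).
\]
It shows that $(0,0,1)$ is not reachable at $q_2$. No algebraic invariant shows this, since the reachable points at $q_2$ are dense in the plane $x=0$.
\end{example}

\begin{example}\label{ex:2}
No linearly constructible invariant excludes $(0,0,1)$ in Example~\ref{ex:1} either. The reachable points at $q_1$ do not lie in finitely many planes, so $\I_{q_1}$ would contain every point outside some finite union of planes. It would then contain a point $(x,-k,1-kx)$ with $k\in\N$, since these points are dense in the quadric $z=xy+1$. Such a point leads to $(0,0,1)$.
\end{example}

\begin{example}\label{ex:3}
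Let $P(x)$ either return $x$ or return $3\cdot P(2x)$, and let $\mathit{Init}=\C$. No non-trivial polynomial equation relates the argument $x$ to the result $r$. The strongest constructible invariant at the exit is $x=0\Leftrightarrow r=0$.
\end{example}

\subsection{The dichotomy}

\begin{proof}[of Theorem~\ref{th:dichotomy}]
Suppose $[0,1]\in\D$. After rescaling, every bounded semilinear set is a Boolean combination of conditions $\ell(x)\in[0,1]$ with $\ell$ affine. So Theorem~\ref{th:order} applies.

Suppose $[0,1]\notin\D$. We use three classification theorems.
\begin{itemize}
\item Exactly four structures lie strictly between the real vector space and the real field, and each of them defines $[0,1]$ (Abu Saleh and Peterzil~\cite{AP}).
\item If $X\subseteq\C^n$ is constructible and not definable in the complex vector space, then $(\C,+,X)$ defines multiplication (Marker and Pillay~\cite{MP}).
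\item If $X\subseteq\C^n$ is semialgebraic and not constructible, then $(\C,+,\cdot,X)$ defines $\R$, and hence $[0,1]$ (Marker~\cite{Mar}).
\end{itemize}
The sets definable in a vector space are the linearly constructible ones. So $\D$ is either the class of linearly constructible sets or the class of complex constructible sets, and Theorem~\ref{th:linear} or Theorem~\ref{th:main} applies. \qed
\end{proof}

\section{Undecidability proofs}\label{sec:undec}

No decidable set contains all Turing machines that accept the empty input and none that reject it. In each proof we therefore turn accepting machines into instances without a separating invariant, and rejecting machines into instances with one.

\subsection{Proof of Theorem~\ref{th:order}}

A Turing machine can be simulated by a deterministic finite control with a queue over $\{0,2\}$, initially empty. We may assume that the simulation never reads from an empty queue, and that it empties the queue before accepting.

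For a word $w$, put $[w]=\sum_i w_i4^{1-i}$, and let $\kappa=8/3$. Then $0\le[w]\le\kappa(1-4^{-|w|})$. The program has the control states as locations and variables $(s,c,e)$, initially $(0,1,1)$. Writing the letter $a$ is simulated by
\[
(s,c,e):=(s+ac,\ c/4,\ e).
\]
Reading is simulated by guessing a letter $a$, branching accordingly, and performing
\[
(s,c,e):=(s-ae,\ c,\ e/4).
\]
If $u$ is the word written so far and $v$ the word guessed so far, then $s=[u]-[v]$, $c=4^{-|u|}$ and $e=4^{-|v|}$. From the accepting state, a transition $(s,c,e):=(s,0,0)$ leads to a final location, where the origin is the bad point.

If the machine accepts, correct guesses give $u=v$. The bad point is then reachable, so there is no separating invariant of any kind.

Suppose the machine rejects, and consider the bounded semilinear set
\[
J=\{(s,c,e)\in\R^3\mid c,e>0,\ \ \kappa(c+e)<|s|\le 6-\kappa(c+e)\}.
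\]
Writing changes $|s|$ by at most $2c$ and lowers $\kappa(c+e)$ by exactly $2c$. Reading does the same with $2e$. So $J$ is preserved by both, and $|s|+\kappa(c+e)\le 16/3$ holds along every run.

Consider a first wrong guess $a$, made when the queue holds $bz$ with $b\neq a$. Afterwards $s=e\,(4(b-a)+[z])$ and $c=e\,4^{-|z|}$. Hence
\[
|s|\ge(8-\kappa)e+\kappa c>\kappa(c+e),
\]
and the valuation lies in $J$.

At each control state, take $J$ together with the finitely many valuations of the correct run at that state. At the final location take $\{(s,0,0)\in\R^3\mid 0<|s|\le6\}$. The correct run never visits the accepting state, so this is a bounded semilinear separating invariant. \qed

\subsection{Proof of Theorem~\ref{th:real}}

We start from a deterministic two-counter machine~\cite{Min} with counters $c=(c_1,c_2)$, initially zero. Each of its transitions $t:q\to q'$ adds a vector $\delta$ to $c$, and has a guard that is \emph{true}, $c_i=0$ or $c_i\ge1$.

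The program has variables $c,w,p\in\R^2$ and $\theta,\theta_2,\sigma,\sigma_2,\tau,\tau_2\in\R$, all initially zero. The intention is that $w=0$ marks the configurations of the correct run. We replace $t$ by the following gadget, with two new locations $\ell_t$ and $m_t$.
\begin{itemize}
\item From $q$ to $\ell_t$: set $\theta,\theta_2,p$ to zero.
\item Loop at $\ell_t$: $(\theta,\theta_2,p):=(\theta+1,\ \theta_2+2\theta+1,\ p+w)$.
\item From $\ell_t$ to $m_t$: set $\theta,\sigma,\sigma_2,\tau,\tau_2$ to zero.
\item Two loops at $m_t$: $(\sigma,\sigma_2):=(\sigma+1,\ \sigma_2+2\sigma+1)$, and the same for $(\tau,\tau_2)$.
\item From $m_t$ to $q'$: $(c,w):=(c+\delta,\ (\theta_2+\sigma_2+1,\ \gamma))$. Here $\gamma$ is $0$, $c_i$ or $\tau_2+1-c_i$, according as the guard is \emph{true}, $c_i=0$ or $c_i\ge1$.
\end{itemize}
From the accepting state, a transition that sets every variable except $w$ to zero leads to a final location, where the origin is the bad point.

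Suppose the machine accepts, and let $\I$ be an invariant in the domain. Assume that $\I_q$ contains a valuation with $w=0$ whose counters $c$ satisfy the guard of $t$. For $\lambda\in\R$, consider the valuation with counters $c$, with $\theta_2=\lambda$, and with all other variables zero. It lies in $\I_{m_t}$ whenever $\lambda$ is the square of an integer. The set of $\lambda$ for which it lies in $\I_{m_t}$ is finite or cofinite, so it contains some $\lambda\le-1$.

The observation preceding Example~\ref{ex:1} also holds over $\R$. Applied to the two loops, it shows that we stay in $\I_{m_t}$ on setting $(\sigma,\sigma_2,\tau,\tau_2)=(a,a^2,b,b^2)$, for any reals $a,b$. Take $a^2=-1-\lambda$ and, if the guard is $c_i\ge1$, take $b^2=c_i-1$. Then $\I_{q'}$ contains a valuation with counters $c+\delta$ and $w=0$. By induction along the run, $\I$ contains the bad point.

Suppose the machine rejects. Let $R_q$ be the finite set of counter values that its run takes at $q$, and define
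\begin{align*}
\I_q&:\quad w\neq0\ \vee\ c\in R_q,\\
\I_{\ell_t}&:\quad \I_q\ \wedge\ \theta_2=\theta^2\ \wedge\ p=\theta w,\\
\I_{m_t}&:\quad \I_q\ \wedge\ \sigma_2=\sigma^2\ \wedge\ \tau_2=\tau^2\ \wedge\ p_1^2=\theta_2w_1^2\ \wedge\ p_2^2=\theta_2w_2^2.
\end{align*}
At the final location take $w\neq0$. Only the transition from $m_t$ to $q'$ needs checking. If $w\neq0$ before it, then $\theta_2$ is a real square, so $w_1\ge1$ after it. If $w=0$ both before and after it, then $c\in R_q$ and $\gamma=0$. The guard therefore holds, and $c+\delta\in R_{q'}$. So this is a separating invariant. \qed

\section{Decidability proofs}\label{sec:dec}

The argument has four steps.
\begin{itemize}
\item We reduce from programs to bilinear systems over $\A$ (Section~\ref{sec:norm}).
\item We introduce sets that every solution must contain. They are built from products and from the groups $\cyc g$ (Section~\ref{sec:acc}).
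\item We show that finitely many groups suffice to shorten every long product, and deduce that one of these sets is itself a solution (Section~\ref{sec:least}).
\item For linear invariants, we let the same groups act on subspaces and bound the length of the resulting paths (Section~\ref{sec:lin}).
\end{itemize}

\subsection{Normalization}\label{sec:norm}

The following lemma is proved in Appendix~\ref{app:norm}.

\begin{lemma}\label{lem:norm}
\begin{enumerate}
\item Theorem~\ref{th:main} follows from Theorem~\ref{th:bilinear}.
\item Theorem~\ref{th:linear} reduces to the following problem. The input is a finite set $\M$ of matrices on $V=\A^n$ and two Boolean combinations $S$ and $B$ of linear subspaces. The question is whether some Boolean combination $J$ of linear subspaces satisfies $S\subseteq J$, $J\cap B=\emptyset$, and $MJ\subseteq J$ for all $M\in\M$.
\end{enumerate}
\end{lemma}

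From now on we work over $\A$, and $n=\dim V$.

\subsection{Acceleration}\label{sec:acc}

Fix a bilinear system $(V,C,\M,\B)$. The \emph{derivable} sets of vectors and of matrices are defined by the following rules.
\begin{description}
\item[(D1)] The sets $C$, $\{\Id\}$ and $\{M\}$, for $M\in\M$, are derivable.
\item[(D2)] If $X,X'$ are derivable sets of vectors and $\Gamma,\Gamma'$ are derivable sets of matrices, then $X\cup X'$, $\Gamma\cup\Gamma'$, $\Gamma X$ and $\Gamma\Gamma'$ are derivable. So are $\{\beta(x,\cdot)\mid x\in X\}$ and $\{\beta(\cdot,x)\mid x\in X\}$, for $\beta\in\B$.
\item[(D3)] If a stable matrix $g$ lies in a derivable set, then $\cyc g$ is derivable.
\end{description}
Derivable sets are constructible and can be enumerated effectively.

\begin{lemma}\label{lem:sound}
Every solution contains every derivable set of vectors.
\end{lemma}
\begin{proof}
Let $X$ be a solution. The monoid $T_X=\{g\mid gX\subseteq X\}$ is constructible. By induction on derivations, derivable sets of vectors lie in $X$ and derivable sets of matrices lie in $T_X$. The case of (D3) is Lemma~\ref{lem:cyclic}. \qed
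\end{proof}

Let $\Ctx$ be the union of all derivable sets of matrices. It is a monoid, and it contains $\cyc g$ for each of its stable elements $g$. Hence, for every idempotent $\eps\in\Ctx$, the set $G_\eps=\Ctx\cap H(\eps)$ is a group. The next lemma says that each such group is obtained after finitely many applications of the rules. It is proved in Appendix~\ref{app:group}.

\begin{lemma}\label{lem:group}
For every idempotent $\eps\in\Ctx$, the group $G_\eps$ is contained in a derivable set.
\end{lemma}

\subsection{Least solutions}\label{sec:least}

The following lemma is the heart of the proof. The use of exterior powers to find stable factors comes from~\cite{HOPW,ANSW}. What we add is an exact identity that replaces a factor by a single element of one of finitely many groups. Equality up to Zariski closure would not be enough here.

\begin{lemma}\label{lem:short}
There are a finite set $E\subseteq\Ctx$ of idempotents and an integer $N$ with the following property. For all $y_1,\dots,y_N\in\Ctx$, there are $i<j$, $\eps\in E$ and $h\in G_\eps$ such that
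\[
y_1\cdots y_N=y_1\cdots y_{i-1}\;h\;y_{j+1}\cdots y_N .
\]
\end{lemma}

\begin{proof}
If $y$ has rank $r$, then its exterior power $\Lambda^ry$ has rank one. Write it as $\Lambda^ry=w_y\otimes\varphi_y$, with $w_y\in\Lambda^rV$ and $\varphi_y$ a linear form. If $y$ and $z$ both have rank $r$, then $\rk(yz)=r$ exactly when $\varphi_y(w_z)\neq0$.

Say that $y$ \emph{fits} an idempotent $\eps$ if $\rk y=\rk\eps=\rk(\eps y\eps)$. When $y$ and $\eps$ both have rank $r$, we have $\Lambda^r(\eps y\eps)=\tr(\Lambda^ry\cdot\Lambda^r\eps)\,\Lambda^r\eps$. So $y$ fits $\eps$ exactly when this trace is non-zero.

For each $r$, choose finitely many idempotents of rank $r$ in $\Ctx$ whose $r$-th exterior powers span the same space as those of all idempotents of rank $r$ in $\Ctx$. Let $E$ be the set of chosen idempotents. A stable $y\in\Ctx$ fits $\eps_y\in\Ctx$. By linearity of the trace, it fits some element of $E$.

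If $y\in\Ctx$ fits $\eps\in E$, let $y^\dagger$ be the inverse of $\eps y\eps$ in $G_\eps$. We claim that
\begin{equation}\label{eq:regular}
y\,y^\dagger\,y=y .
\end{equation}
Indeed, $y\eps$ has the same image as $y$, and $yy^\dagger(y\eps)=yy^\dagger(\eps y\eps)=y\eps$. So $yy^\dagger$ is the identity on the image of $y$.

Now colour each pair $0\le i<j\le N$ by the rank of $y_{i+1}\cdots y_j$ together with the set of elements of $E$ that this product fits. Put $k=2^n+3$. By Ramsey's theorem, if $N$ is large enough then the word $y_1,\dots,y_N$ contains $k$ consecutive non-empty blocks, with products $z_1,\dots,z_k$, such that all the products $z_a\cdots z_b$ with $a\le b$ have the same colour. Let $r$ be their common rank, and write $\Lambda^rz_a=w_a\otimes\varphi_a$.

We have $\varphi_b(w_{b+1})\neq0$ for $b<k$. The product $z_a\cdots z_b$ is stable exactly when $\varphi_b(w_a)\neq0$. If none of these products were stable, the matrix $(\varphi_b(w_{a+1}))_{1\le a,b<k}$ would be triangular with non-zero diagonal. Then $w_2,\dots,w_k$ would be linearly independent, contradicting $\dim\Lambda^rV\le2^n$. So one of the products is stable, and therefore they all fit a common $\eps\in E$.

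Put $u=z_1$, $m=z_2z_3$ and $v=z_4$. Since $u$, $v$ and $umv$ fit $\eps$, the matrix
\[
h=u^\dagger\,(\eps\,umv\,\eps)\,v^\dagger
\]
lies in $G_\eps$. By~\eqref{eq:regular}, $uhv=(uu^\dagger u)\,m\,(vv^\dagger v)=umv$. So $h$ can replace $m$, which is a product of at least two of the $y_i$. \qed
\end{proof}

By Lemma~\ref{lem:group}, there is a derivable set $\Gamma$ that contains $\Id$, $\M$, and $G_\eps$ for every $\eps\in E$.

\begin{proof}[of Theorem~\ref{th:bilinear}]
Consider finite terms whose leaves are elements of $C$, whose unary nodes are elements of $\Gamma$, and whose binary nodes are elements of $\B$. Let $X$ be the set of their values. It contains $C$ and is closed under $\M$ and $\B$. For each $i$, the values of the terms of depth at most $i$ form a derivable set.

Let $x\in X$, and take a term with value $x$ and as few nodes as possible. Suppose that it has a branch starting at the root with $N$ inner nodes. Each of these nodes acts linearly on the value of the next node of the branch. The corresponding matrix is an element of $\Gamma$, or is $\beta(x',\cdot)$ or $\beta(\cdot,x')$, where $x'$ is the value of the other argument. In each case it lies in $\Ctx$.

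By Lemma~\ref{lem:short}, we can replace at least two consecutive nodes of the branch, together with their other arguments, by one unary node $h\in\Gamma$, without changing the value at the root. This contradicts minimality.

So every element of $X$ is the value of a term of depth less than $N$, and $X$ is derivable. It is therefore a solution, and by Lemma~\ref{lem:sound} it is the least one.

To compute it, enumerate the derivable sets of vectors and test each for being a solution. We have just shown that the search succeeds. By Lemma~\ref{lem:sound}, whatever it finds is the least solution. \qed
\end{proof}

Together with Lemma~\ref{lem:norm}, this proves Theorem~\ref{th:main}. We also record the form that the argument takes for monoids.

\begin{corollary}\label{cor:monoid}
Let $\M$ be a finite set of matrices. There is a least constructible monoid $T$ containing $\M$. One can compute an expression of $T$ as a finite union of finite products of elements of $\M$ and groups $\cyc g\subseteq T$.
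\end{corollary}
\begin{proof}
Take $C=\emptyset$ and $\B=\emptyset$. By Lemma~\ref{lem:short}, the monoid generated by $\Gamma$ is $\Gamma^N$, so it is derivable. By Lemma~\ref{lem:cyclic}, every constructible monoid containing $\M$ contains every derivable set of matrices. So $T=\Gamma^N$, and we find it by enumerating derivable sets until we meet a monoid containing $\M$. Its derivation gives the required expression. \qed
\end{proof}

\subsection{Linear invariants}\label{sec:lin}

Let $\M$, $S$ and $B$ be as in Lemma~\ref{lem:norm}. As Example~\ref{ex:2} shows, a linear invariant can be forced to contain points that a constructible invariant avoids. We capture this by following subspaces rather than points.

\subsubsection*{Subspaces.}
Let $\Gr$ be the countable set of all linear subspaces of $V$, and for $W\in\Gr$ put $[W]=\{P\in\Gr\mid P\subseteq W\}$. Given a Boolean combination $J$ of subspaces, let $\tilde J\subseteq\Gr$ be obtained by replacing each subspace $W$ in it by $[W]$.

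We have $P\in\tilde J$ exactly when $J$ contains all vectors of $P$ outside a finite union of proper subspaces of $P$. So $\tilde J$ depends only on the set $J$, and $J\mapsto\tilde J$ respects Boolean operations and inclusions. Moreover, $v\in J$ if and only if $\A v\in\tilde J$. If $MJ\subseteq J$, then $P\in\tilde J$ implies $MP\in\tilde J$.

Give $\Gr$ the topology generated by the sets $[W]$ and their complements. It is Hausdorff. It is also compact: given an ultrafilter, the subspaces $W$ for which $[W]$ belongs to it are closed under intersection, and the ultrafilter converges to the least of them. Hence the clopen sets are exactly the sets $\tilde J$, and disjoint closed sets can be separated by a clopen set.

\subsubsection*{Letters and paths.}
Let $T$ be as in Corollary~\ref{cor:monoid}. A \emph{letter} $a$ consists of a connected closed subgroup $G_a\subseteq T$ of some $H(\eps_a)$, together with a matrix $M_a=\eps_aM_a$ in $T$. Put $Y_a=G_aM_a$, and let $\al_a$ be the linear span of $G_a$. For a word $w=a_1\cdots a_k$, put $Y_w=Y_{a_k}\cdots Y_{a_1}$. This is an irreducible subset of $T$.

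Each group $\cyc g$ is a finite union of cosets of its identity component. So we can compute a finite set of letters and an integer $\ell$ such that
\begin{equation}\label{eq:T}
T=\bigcup_{|w|\le\ell}Y_w .
\end{equation}
We include the letter $(\{\Id\},M)$ for every $M\in\M$. For $P,P'\in\Gr$, define
\[
P\xrightarrow{a}P'\quad\text{if}\quad P'\subseteq\eps_aV\ \text{ and }\ \al_aP'=\al_aM_aP .
\]
For the letter $(\{\Id\},M)$ this says that $P'=MP$. We write $P\sqsubseteq P'$ if there is a path of such steps from $P$ to $P'$. The following properties are immediate from the definition.
\begin{description}
\item[(P1)] Steps can be added: if $P_i\xrightarrow{a}P_i'$ for all $i$, then $\sum_iP_i\xrightarrow{a}\sum_iP_i'$.
\item[(P2)] For $y\in Y_a$ and $v\in V$, we have $\A v\xrightarrow{a}\A yv$.
\item[(P3)] If $P\xrightarrow{a}P'$, then $P'\subseteq\spn(Y_aP)$.
\end{description}

\begin{lemma}\label{lem:linsound}
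Let $J$ be a Boolean combination of subspaces with $MJ\subseteq J$ for all $M\in\M$. If $P\in\tilde J$ and $P\sqsubseteq P'$, then $P'\in\tilde J$.
\end{lemma}
\begin{proof}
The monoid $\{g\mid gJ\subseteq J\}$ is constructible, so it contains $T$. In particular, $P\in\tilde J$ implies $M_aP\in\tilde J$. It therefore suffices to show that $R\in\tilde J\Leftrightarrow\al_aR\in\tilde J$ for every subspace $R\subseteq\eps_aV$.

The variety $G_a\times R$ is irreducible. For a subspace $W$, the condition $v\in W$ defines a proper closed subset of pairs $(g,v)$ unless $R\subseteq W$. The condition $gv\in W$ does so unless $\al_aR\subseteq W$. Choose $(g,v)$ outside all these proper closed subsets, for the finitely many $W$ that describe $J$. Then $v\in J\Leftrightarrow R\in\tilde J$, and $gv\in J\Leftrightarrow\al_aR\in\tilde J$. Finally, $v\in J\Leftrightarrow gv\in J$, because $G_a$ is a group contained in $T$. \qed
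\end{proof}

The key point is that paths can be taken to be short.

\begin{lemma}\label{lem:paths}
If $P\sqsubseteq P'$, there is a path from $P$ to $P'$ of length at most $n+(n+1)\ell$.
\end{lemma}

\begin{proof}
Fix a word $a_1\cdots a_m$ that labels a path from $P$ to $P'$. By (P1), the termwise sum of all such paths along this word is again such a path. Call this greatest path $P=S_0,S_1,\dots,S_m=P'$. Say that a time $t$ is \emph{special} if $Y_{a_t}S_{t-1}\not\subseteq S_t$.

We first show that at most $n$ times are special. Choose $y_t\in Y_{a_t}$ for every $t$, with $y_tS_{t-1}\not\subseteq S_t$ whenever $t$ is special. Define
\[
W_0=S_0,\qquad W_t=y_tW_{t-1}+S_t .
\]
We claim that if $x\in W_{t-1}$ and $y_tx\in S_t$, then $x\in S_{t-1}$.

By the definition of $W_{t-1}$, there are vectors $x_0\in S_0$ and $x_i\in y_ix_{i-1}+S_i$, for $0<i<t$, with $x_{t-1}=x$. Put $S_i'=S_i+\A x_i$ for $i<t$, and $S_i'=S_i$ for $i\ge t$. By (P1) and (P2), the $S_i'$ form a path along the same word. Its endpoints are $P$ and $P'$. By maximality $S'_{t-1}\subseteq S_{t-1}$, which proves the claim.

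The map $y_t$ induces a surjection $W_{t-1}\to W_t/S_t$. By the claim, its kernel is contained in $S_{t-1}$, and the inclusion is strict when $t$ is special. So $\dim(W_t/S_t)$ never decreases, and it increases at every special time. There are thus at most $n$ special times.

It remains to shorten the at most $n+1$ stretches between them. Suppose that none of the times $i+1,\dots,j$ is special. By (P3), $S_j=\spn(YS_i)$, where $Y=Y_{a_{i+1}\cdots a_j}$. Since $Y$ is an irreducible subset of $T$, equation~\eqref{eq:T} gives a word $w=b_1\cdots b_k$ with $k\le\ell$ such that $Y\cap Y_w$ is dense in $Y$.

Let $Z$ be the set of tuples $(z_1,\dots,z_k)\in Y_{b_1}\times\dots\times Y_{b_k}$ with $z_k\cdots z_1\in Y$. For $0\le s\le k$, put
\[
R_s=\spn\{z_s\cdots z_1v\mid (z_1,\dots,z_k)\in Z,\ v\in S_i\}.
\]
By (P1) and (P2), the $R_s$ form a path along $w$. It starts at $S_i$. It ends at $\spn((Y\cap Y_w)S_i)$, which equals $S_j$ by density. \qed
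\end{proof}

\begin{lemma}\label{lem:criterion}
A set $J$ as in Lemma~\ref{lem:norm} exists if and only if there are no $P\in\tilde S$ and $P'\in\tilde B$ with $P\sqsubseteq P'$.
\end{lemma}

\begin{proof}
The condition is necessary by Lemma~\ref{lem:linsound}. For the converse we use Nachbin's version of Urysohn's lemma~\cite{Nac}; see~\cite{BMM} for the general separation principle behind the argument.

For a linear space $L$ of matrices, the map $P\mapsto\spn(LP)$ is continuous on $\Gr$, since the preimage of $[W]$ is $[\{v\mid Lv\subseteq W\}]$. So each relation $\xrightarrow{a}$ is closed. By compactness and Lemma~\ref{lem:paths}, the preorder $\sqsubseteq$ is closed. Hence the upward closure ${\uparrow}U$ and the downward closure ${\downarrow}U$ of a closed set $U$ are closed.

Let $U,U'$ be clopen sets with ${\uparrow}U\subseteq U'$. The closed sets ${\uparrow}U$ and ${\downarrow}(\Gr\setminus U')$ are disjoint, by transitivity. A clopen set $U''$ that contains the first and avoids the second satisfies ${\uparrow}U\subseteq U''$ and ${\uparrow}U''\subseteq U'$.

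By assumption, $U_0=\tilde S$ and $U_1=\Gr\setminus\tilde B$ satisfy ${\uparrow}U_0\subseteq U_1$. Interpolating repeatedly, we obtain clopen sets $U_r$ for all dyadic $r\in[0,1]$, with ${\uparrow}U_r\subseteq U_s$ whenever $r<s$. Put $f(P)=\inf(\{r\mid P\in U_r\}\cup\{1\})$.

Since $\Gr$ is countable, some real $c\in(0,1)$ is not a value of $f$. The set $U=\bigcup_{r<c}U_r$ is open and upward closed. Its complement is $\bigcup_{r>c}(\Gr\setminus U_r)$, which is also open. So $U=\tilde J$ for some Boolean combination $J$ of subspaces. From $U_0\subseteq U\subseteq U_1$ we get $S\subseteq J$ and $J\cap B=\emptyset$. Since $U$ is upward closed, $MJ\subseteq J$ for all $M\in\M$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{th:linear}]
Represent each subspace by $n$ spanning vectors. By Lemma~\ref{lem:paths}, the condition in Lemma~\ref{lem:criterion} is a computable first-order sentence over $\A$, so it can be decided. When it holds, an invariant can be found by enumeration. \qed
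\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem:norm}}\label{app:norm}

\subsubsection*{Change of field.}
Fix the shape of the formulas that describe a candidate invariant, and leave their coefficients as parameters. That the parameters define an invariant, a separating invariant, or an invariant containing a given constructible family is then a first-order property. Since $\A$ is an elementary subfield of $\C$, a separating invariant of a given shape exists over $\C$ if and only if one exists over $\A$. For the same reason, formulas that define the strongest constructible invariant over $\A$ also define it over $\C$.

Now consider Theorem~\ref{th:linear} over $\R$. Whether a conjunction of affine equations and disequations is satisfiable over an infinite field depends only on ranks of its coefficient matrices. So the formulas of a real linearly constructible separating invariant also define a complex one. Conversely, the real points of a complex one form a real one. We may therefore work over $\A$ throughout.

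\subsubsection*{Several unknowns.}
We use the block encoding of~\cite{HOPW}. Consider unknown sets $X_i\subseteq\A^{d_i}$, subject to finitely many constraints of the forms
\[
C_i\subseteq X_i,\qquad f(X_j)\subseteq X_i,\qquad b(X_j,X_k)\subseteq X_i .
\]
Here $C_i$ is constructible, $f$ is affine, and $b$ is affine in each argument. Put $V=\bigoplus_i\A^{d_i+1}$, and let $\iota_i(x)$ be the vector $(x,1)$ placed in block $i$.

Each $f$ gives a linear map on $V$ that sends $\iota_j(x)$ to $\iota_i(f(x))$ and vanishes on the other blocks. Each $b$ gives a bilinear map that sends $(\iota_j(x),\iota_k(y))$ to $\iota_i(b(x,y))$ and vanishes on the other pairs of blocks. Take $C=\bigcup_i\iota_i(C_i)$.

A constructible solution $(X_i)$ of the constraints gives the solution $\{0\}\cup\bigcup_i\iota_i(X_i)$ of this bilinear system. A solution $X$ of the system gives the solution $(\iota_i^{-1}X)$ of the constraints. By Theorem~\ref{th:bilinear}, the constraints therefore have a computable least constructible solution. This proves Theorem~\ref{th:main} for programs without recursion.

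For part~2 of the lemma, apply the same encoding to the transitions of the program. Let $S$ consist of the non-zero multiples of the elements of $\iota_{q_0}(\mathit{Init})$, and $B$ of the non-zero multiples of the elements of $\bigcup_q\iota_q(\mathit{Bad}_q)$. Homogenising the equations shows that both are Boolean combinations of linear subspaces. A linearly constructible separating invariant $(\I_q)$ gives a suitable $J$, consisting of $0$ and all multiples of the elements of $\bigcup_q\iota_q(\I_q)$. Conversely, a suitable $J$ gives the separating invariant $(\iota_q^{-1}J)$.

\subsubsection*{Recursion.}
Write $P(q)$ for the procedure that contains $q$. Introduce an unknown set $E_P\subseteq\A^d$ of entry valuations for each procedure, and an unknown set $F_q$ of affine maps $\A^d\to\A^d$ for each location. Impose the following constraints.
\begin{itemize}
\item $\mathit{Init}\subseteq E_{P(q_0)}$, and $\Id\in F_{\mathit{in}_P}$ for every $P$.
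\item For an assignment $q\xrightarrow{f}q'$: if $\phi\in F_q$, then $f\circ\phi\in F_{q'}$.
\item For a call $q\xrightarrow{P,f,g}q'$: if $\phi\in F_q$ and $x\in E_{P(q)}$, then $f(\phi(x))\in E_P$.
\item For the same call: if $\phi\in F_q$ and $\psi\in F_{\mathit{out}_P}$, then the map $x\mapsto g(\phi(x),\psi(f(\phi(x))))$ lies in $F_{q'}$.
\end{itemize}
All these operations are affine in each argument. So there is a computable least constructible solution $(E,F)$. Put
\[
\I_q=\{(x,\phi(x))\mid x\in E_{P(q)},\ \phi\in F_q\}.
\]
These sets are constructible, and the constraints say that they form an invariant.

Let $\I'$ be any constructible invariant, and define the constructible sets
\[
E'_P=\{x\mid(x,x)\in\I'_{\mathit{in}_P}\},\qquad
F'_q=\{\phi\mid(x,\phi(x))\in\I'_q\text{ for all }x\in E'_{P(q)}\}.
\]
We claim that $(E',F')$ satisfies the constraints. The first two are immediate. For the last two, let $\phi\in F'_q$ and $x\in E'_{P(q)}$, and put $x_1=f(\phi(x))$. Since $(x,\phi(x))\in\I'_q$, we have $x_1\in E'_P$. So for $\psi\in F'_{\mathit{out}_P}$ we have $(x_1,\psi(x_1))\in\I'_{\mathit{out}_P}$, and therefore $(x,g(\phi(x),\psi(x_1)))\in\I'_{q'}$, as required.

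It follows that $E_P\subseteq E'_P$ and $F_q\subseteq F'_q$, whence $\I_q\subseteq\I'_q$. So $\I$ is the strongest constructible invariant. \qed

\section{Proof of Lemma~\ref{lem:group}}\label{app:group}

The proof follows the pattern of~\cite{DJK,HOPW,NPSSW}: the identity component is controlled by dimension, and the other components by Schur's theorem.

Call a set of matrices \emph{covered} if it is contained in a derivable set. Subsets, finite unions and products of covered sets are covered, and so is $\{g\}$ for each $g\in\Ctx$. We must show that $G_\eps$ is covered.

\subsubsection*{The identity component.}
Let $D$ be a covered connected closed subgroup of $H(\eps)$ of maximal dimension. One exists, since $\{\eps\}$ is such a group. We claim that $D$ contains every covered irreducible constructible set $Y\subseteq H(\eps)$ with $\eps\in Y$.

The closures of the sets $(YD)^m$ in $H(\eps)$ form an increasing chain of irreducible closed sets. The chain stabilises at some $m$, with value $D'$. Then $D'$ is a closed subsemigroup, hence a connected subgroup. By Lemma~\ref{lem:facts}, $D'=(YD)^{2m}$, so $D'$ is covered. It contains $D$, so $D'=D$ by maximality. Thus $Y\subseteq D$.

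The claim has three consequences.
\begin{itemize}
\item Every $g\in G_\eps$ normalises $D$: take $Y=gDg^{-1}$.
\item Every $g\in G_\eps$ has a positive power in $D$: take for $Y$ the identity component of $\cyc g$.
\item Every covered irreducible constructible subset $Y'$ of $H(\eps)$ lies in a single coset of $D$: take $Y=Y'y^{-1}$ with $y\in Y'$.
\end{itemize}
Let $\rho$ be a morphism from the normaliser of $D$ in $H(\eps)$ to some $\GL_t$, with kernel $D$. Then $\rho(G_\eps)$ is a torsion group.

\subsubsection*{The other components.}
Call a set \emph{plain} if it is derivable without (D3). Let $\Ctx_0$ and $X_0$ be the unions of the plain sets of matrices and of vectors, respectively.

Write $C$ as a finite union of irreducible constructible sets. Choose a number field $k$ over which these sets, the maps in $\M$ and $\B$, the idempotent $\eps$ and the morphism $\rho$ are all defined. By induction on derivations, each plain set is a finite union of irreducible constructible sets, each stable under $\mathrm{Gal}(\A/k)$.

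Let $Y$ be such a piece of a plain set of matrices, and suppose that $Y'=\eps Y\eps\cap H(\eps)$ is non-empty. As an open subset of $\eps Y\eps$, the set $Y'$ is irreducible. It is also covered and Galois-stable. So $\rho(Y')$ is a single matrix that is fixed by $\mathrm{Gal}(\A/k)$, and hence lies in $\GL_t(k)$.

Therefore $\rho(\eps\,\Ctx_0\,\eps\cap H(\eps))$ lies in $\rho(G_\eps)\cap\GL_t(k)$. This is a torsion subgroup of $\GL_t(k)$, so it is finite. Consequently $\eps\,\Ctx_0\,\eps\cap H(\eps)$ is contained in a finite union $F$ of cosets $Dg$ with $g\in G_\eps$. The set $F$ is covered, and closed in $H(\eps)$.

\subsubsection*{Conclusion.}
The Zariski closure $\overline{\Ctx_0}$ is a constructible monoid. By continuity, it maps $\overline{X_0}$ into itself, and it contains $\beta(x,\cdot)$ and $\beta(\cdot,x)$ for all $x\in\overline{X_0}$ and $\beta\in\B$. By Lemma~\ref{lem:cyclic} and induction on derivations, every derivable set therefore lies in $\overline{\Ctx_0}$ or in $\overline{X_0}$.

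In particular, $G_\eps=\eps G_\eps\eps$ lies in the closure of $\eps\,\Ctx_0\,\eps$. Since $H(\eps)$ is open in $\eps\,\mathrm{End}(V)\,\eps$, the group $G_\eps$ lies in the closure of $\eps\,\Ctx_0\,\eps\cap H(\eps)$ in $H(\eps)$. Hence $G_\eps\subseteq F$, and $G_\eps$ is covered. \qed

\medskip
The last step also shows that the least solution of a bilinear system lies between $X_0$ and $\overline{X_0}$. Under the encodings of Appendix~\ref{app:norm}, the set $X_0$ describes the actual executions of the program. This justifies the remark after Theorem~\ref{th:main}.

\end{document}
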